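\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\aa{{\mathfrak a}}
\def\bb{{\mathfrak b}}
\def\qq{{\mathfrak q}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\del{\partial}
\def\hB{\widehat{B}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Horn}{Horn}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\begin{document}

\title{Lattice graphs and the holonomicity of Horn systems}
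\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Horn hypergeometric system is holonomic, for every
defining matrix and every parameter. The answer depends on how the lattice
points of certain polyhedra are connected, and it extends to a formula for the
dimension of the characteristic variety. We also show that a Horn system is
regular holonomic exactly when it is holonomic and nonconfluent.
\end{abstract}
\maketitle

\parskip=1ex
\parindent0pt

\section{Introduction}
\label{sec:intro}

The classical hypergeometric series of Gauss, Appell, Lauricella and Horn
\cite{horn} are, up to signs and constant factors, of the form
\[
\sum_{s} \frac{z_1^{s_1}\cdots z_m^{s_m}}
{\prod_{i=1}^n \Gamma(B_i s+\kappa_i+1)},
\]
where $B$ is an $n\times m$ integer matrix with rows $B_i$, and
$\kappa\in\CC^n$. The first order recurrences for the coefficients translate
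into $m$ differential equations, which make up the \emph{Horn system}
$\Horn(B,\kappa)$ (see Definition~\ref{def:horn}). For $m>1$ this system need
not be holonomic, and it has been an open problem to say when it is.

Sadykov \cite{sadykov} proved holonomicity under restrictions on the operators.
Dickenstein, Matusevich and Sadykov \cite[Theorem~11.1]{DMS} proved it for
$m=2$ and generic $\kappa$. A monomial change of variables turns a Horn system
into a \emph{lattice basis system}, and the holonomicity of these was
characterized by Dickenstein, Matusevich and Miller \cite{DMM}. That change of
variables is only defined on the torus $(\CC^*)^m$, so it loses whatever
happens on the coordinate hyperplanes.

The closest work to ours is that of Berkesch, Matusevich and Walther. In
\cite{BMW} they transfer the results of \cite{DMM} to the restriction of a Horn
system to the torus. For $\Horn(B,\kappa)$ itself they give a sufficient
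condition for holonomicity, and they settle the case $m=2$. In \cite{BMW2} they
characterize holonomicity and regularity for \emph{normalized} Horn systems, a
variant defined for special $B$ and $\kappa$, and they note that only partial
results are available for $\Horn(B,\kappa)$.

In this article we solve the problem, with no hypothesis on $B$ or $\kappa$.
Choose any $s_0\in\CC^m$ and any subset of the $n+m$ conditions
\[
B_i s+\kappa_i\in\NN \quad (1\le i\le n),
\qquad\qquad
-s_k-1\in\NN \quad (1\le k\le m).
\]
Form the graph whose vertices are the points $s\in s_0+\ZZ^m$ that satisfy the
chosen conditions, two of them being adjacent when they differ by a coordinate
vector. We prove that \emph{$\Horn(B,\kappa)$ is holonomic if and only if each
of these graphs has finitely many connected components}.

Our starting point, in Section~\ref{sec:distraction}, is that the Horn
operators are the distractions of $m$ binomials in $n+m$ variables. The $m$
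extra variables keep track of the coordinate hyperplanes. The criterion above is
Theorem~\ref{thm:main} in Section~\ref{sec:graphs}. In
Section~\ref{sec:dimension} we compute the dimension of the characteristic
variety (Theorem~\ref{thm:dimension}). It follows that the nonholonomic
parameters form a finite union of affine subspaces, and that holonomicity for
generic $\kappa$, or for all $\kappa$, can be read off from signs and ranks of
submatrices of $B$ (Theorem~\ref{thm:generic}). Finally,
Section~\ref{sec:regular} characterizes regular holonomicity
(Theorem~\ref{thm:regular}).

Several of our tools are adapted from the theory of $A$-hypergeometric systems.
Distractions and limits of Gamma series are used as in \cite{SST}. Filtering a
binomial ideal to bound a $D$-module is a technique of \cite{MMW,DMM}, and the
description of binomial ideals by graphs goes back to \cite{ES,DMM2}. Horn
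systems are sometimes allowed an additional rational factor in the coefficients
of the series. Like \cite{DMM,BMW,BMW2}, we do not consider that generality.

\section{Horn operators, distractions, and $\ZZ^n$-gradings}
\label{sec:distraction}

Let $D$ be the Weyl algebra in $z_1,\dots,z_m$ over $\CC$, and let
$\eta_k=z_k\del_{z_k}$. The \emph{dimension} of a finitely generated $D$-module
is the dimension of its characteristic variety. We use the following standard
facts; see \cite{bjork} and \cite[Section~1.4]{SST}.

The dimension equals the degree of the Hilbert polynomial for the Bernstein
filtration, so it is preserved by Fourier transforms. The dimension of an
extension is the larger of the two dimensions, and multiplicities of modules of
equal dimension add. A nonzero module has dimension at least $m$. Modules of
dimension at most $m$ are called \emph{holonomic}, and they have finite length.

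\begin{convention}
\label{conv:B}
Throughout, $B=(b_{ik})$ is an arbitrary $n\times m$ integer matrix, with rows
$B_1,\dots,B_n$ and columns $b_1,\dots,b_m$, and $\kappa\in\CC^n$. The set $\NN$
contains $0$. We write an integer vector as $a=a^+-a^-$, where $a^+$ and $a^-$
are nonnegative with disjoint supports. For $a\in\NN^n$, set
\[
[t]_a=\prod_{i=1}^n\ \prod_{l=0}^{a_i-1}(t_i-l).
\]
\end{convention}

\begin{definition}
\label{def:horn}
Let $q_k(\eta)=[B\eta+\kappa]_{b_k^+}$ and $p_k(\eta)=[B\eta+\kappa]_{b_k^-}$.
The \emph{Horn system} is the left ideal
\[
\Horn(B,\kappa)=\sum_{k=1}^m D\cdot\big(q_k(\eta)-z_k\,p_k(\eta)\big).
\]
We write $M=D/\Horn(B,\kappa)$. The system is \emph{nonconfluent} if the entries
of each column of $B$ sum to zero.
\end{definition}

The functional equation of $\Gamma$ shows that the entire function
$g(s)=\prod_i\Gamma(B_is+\kappa_i+1)^{-1}$ satisfies
\begin{equation}
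\label{eqn:recurrence}
q_k(s+e_k)\,g(s+e_k)=p_k(s)\,g(s) \qquad (1\le k\le m).
\end{equation}

\begin{notation}
\label{not:hatB}
Let $\hB$ be the $(n+m)\times m$ matrix obtained by placing the negative of the
identity matrix below $B$. Its rows are the linear parts of the functions
\[
L_i(s)=B_is+\kappa_i \quad (1\le i\le n),\qquad
L_{n+k}(s)=-s_k-1 \quad (1\le k\le m).
\]
For $\sigma\subseteq\{1,\dots,n+m\}$, we write $\hB_\sigma$ and $L_\sigma$ for
the rows and functions indexed by $\sigma$, and we set
\[
\Lambda_\sigma=\{\lambda\in\ZZ^m \mid \hB_\sigma\lambda=0\}.
\]
\end{notation}

Let $R=\CC[w_1,\dots,w_{n+m}]$. We write its monomials as $w^{(a,v)}$ with
$a\in\NN^n$ and $v\in\NN^m$, and we grade $R$ by $\ZZ^n$ via
\[
\deg w^{(a,v)}=a+Bv.
\]
The kernel of the degree map $\ZZ^{n+m}\to\ZZ^n$ is $\hB\ZZ^m$. Hence the
binomials
\[
f_\lambda=w^{(\hB\lambda)^+}-w^{(\hB\lambda)^-}\qquad(\lambda\in\ZZ^m)
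\]
are homogeneous. Let $\bb=\langle f_{e_1},\dots,f_{e_m}\rangle\subseteq R$. Note
that
\begin{equation}
\label{eqn:move}
w^c-w^{c+\hB e_k}\in\bb
\quad\text{whenever } c \text{ and } c+\hB e_k \text{ both lie in }\NN^{n+m}.
\end{equation}

\begin{definition}
\label{def:distraction}
The \emph{distraction} with parameter $\kappa$ is the $\CC$-linear map
\[
\psi_\kappa\colon R\to D,\qquad \psi_\kappa(w^{(a,v)})=z^v\,[B\eta+\kappa]_a.
\]
For a homogeneous ideal $\aa\subseteq R$, let $H_\kappa(\aa)$ be the left ideal
of $D$ generated by $\psi_\kappa(\aa)$.
\end{definition}

\begin{lemma}
\label{lemma:product}
If $f,g\in R$ and $g$ is homogeneous of degree $\gamma$, then
\[
\psi_\kappa(fg)=\psi_{\kappa-\gamma}(f)\,\psi_\kappa(g).
\]
Thus $H_\kappa(\aa)$ is generated by the distractions of any homogeneous
generators of $\aa$. In particular, $H_\kappa(\bb)=\Horn(B,\kappa)$.
\end{lemma}

\begin{proof}
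We may take $f=w^{(a',v')}$ and $g=w^{(a,v)}$, so that $\gamma=a+Bv$. Since
$\eta z^v=z^v(\eta+v)$,
\begin{align*}
z^{v'}[B\eta+\kappa-\gamma]_{a'}\;z^v[B\eta+\kappa]_a
&=z^{v+v'}[B\eta+\kappa-a]_{a'}[B\eta+\kappa]_a\\
&=z^{v+v'}[B\eta+\kappa]_{a+a'}.
\end{align*}
For the last claim, $f_{e_k}=w^{(b_k^+,0)}-w^{(b_k^-,e_k)}$ has distraction
$q_k-z_kp_k$.
\end{proof}

To estimate the size of $D/H_\kappa(\aa)$, we compare it with a module defined
by $\aa$ and Euler operators.

\begin{notation}
\label{not:big}
Let $D'$ be the Weyl algebra in $x_1,\dots,x_n,y_1,\dots,y_m$. Embed $R$ in $D'$
by $w_i\mapsto\del_{x_i}$ and $w_{n+k}\mapsto y_k$. For a homogeneous ideal
$\aa\subseteq R$, set
\[
E_i=x_i\del_{x_i}-\sum_{k=1}^m b_{ik}\,y_k\del_{y_k}-\kappa_i,
\qquad
\cM_\kappa(\aa)=D'\Big/\Big(D'\aa+\sum_{i=1}^n D'E_i\Big).
\]
Let $\cN_\kappa(\aa)$ be the Fourier transform of $\cM_\kappa(\aa)$ in the
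variables $x$. It is a module on the space $\CC^{n+m}$ with coordinates $w$,
defined by $\aa$ and the operators
\begin{equation}
\label{eqn:euler}
w_i\del_{w_i}+\sum_{k=1}^m b_{ik}\,w_{n+k}\del_{w_{n+k}}+\kappa_i+1
\qquad(1\le i\le n).
\end{equation}
The vector fields in \eqref{eqn:euler} generate the action of $(\CC^*)^n$ on
$\CC^{n+m}$ given by the grading of $R$.
\end{notation}

\begin{lemma}
\label{lemma:compare}
On the open set $U=\{x_1\cdots x_n\ne0\}$, take coordinates $x_i$ and
$z_k=x^{b_k}y_k$. Then
\[
\cM_\kappa(\aa)|_U\ \cong\
\big(\CC[x^{\pm1}]\,x^\kappa\big)\boxtimes \big(D/H_\kappa(\aa)\big).
\]
\end{lemma}

\begin{proof}
Let $\vartheta_i$ denote the operator $x_i\del_{x_i}$ of the new coordinates. In
terms of these, the old operators are $y_k\del_{y_k}=\eta_k$ and
$x_i\del_{x_i}=\vartheta_i+B_i\eta$. Thus $E_i=\vartheta_i-\kappa_i$. The
identity $x^a\del_x^a=[x\del_x]_a$ gives
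\[
x^{a+Bv}\,\del_x^a\,y^v=z^v[\vartheta+B\eta]_a\equiv\psi_\kappa(w^{(a,v)})
\]
modulo the left ideal generated by the $E_i$. So a homogeneous $f\in\aa$ may be
replaced by $\psi_\kappa(f)$, as $x^{\deg f}$ is invertible on $U$.
\end{proof}

\begin{proposition}
\label{prop:cell}
Let $\sigma\subseteq\{1,\dots,n+m\}$, let $\Lambda$ be a subgroup of
$\Lambda_\sigma$, and set
\[
\qq_{\sigma,\Lambda}=\langle w_j\mid j\in\sigma\rangle
+\langle f_\lambda\mid\lambda\in\Lambda\rangle .
\]
Then, for every $\kappa$,
\[
\dim D/H_\kappa(\qq_{\sigma,\Lambda})\le m+\rank(\Lambda_\sigma/\Lambda).
\]
If $\Lambda_\sigma/\Lambda$ is finite, then the zero set of
$\qq_{\sigma,\Lambda}$ is a finite union of $(\CC^*)^n$-orbits.
\end{proposition}

\begin{proof}
Write $\qq=\qq_{\sigma,\Lambda}$ and $r=\rank(\Lambda_\sigma/\Lambda)$. The zero
set of $\qq$ is the union over $\tau\supseteq\sigma$ of its subsets $V_\tau$, on
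which exactly the coordinates indexed by $\tau$ vanish. The relations among the
degrees of the remaining coordinates form the lattice $\hB\Lambda_\tau$. Hence
every orbit in $V_\tau$ has dimension
\[
o_\tau=n+m-|\tau|-\rank\Lambda_\tau .
\]
On $V_\tau$ we have $w^{\hB\lambda}=1$ for all
$\lambda\in\Lambda\cap\Lambda_\tau$. Since
$\Lambda_\tau\subseteq\Lambda_\sigma$, it follows that
\[
\dim V_\tau\le n+m-|\tau|-\rank(\Lambda\cap\Lambda_\tau)\le o_\tau+r.
\]
For $r=0$ this proves the last claim.

A point of the characteristic variety of $\cN_\kappa(\qq)$ lies over some
$V_\tau$. By \eqref{eqn:euler}, it is conormal to the orbit through its base
point. Therefore
\[
\dim\cM_\kappa(\qq)=\dim\cN_\kappa(\qq)
\le\max_\tau\,(\dim V_\tau+n+m-o_\tau)\le n+m+r.
\]
By Lemma~\ref{lemma:compare}, the part of the characteristic variety of
$\cM_\kappa(\qq)$ over $U$ has dimension $n+\dim D/H_\kappa(\qq)$.
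\end{proof}

\section{Lattice graphs and holonomicity of Horn systems}
\label{sec:graphs}

We regard each subset of a translate of $\ZZ^m$ as a graph, in which two points
are adjacent if they differ by $\pm e_k$ for some $k$.

\begin{definition}
\label{def:pair}
A \emph{pair} $(\sigma,u)$ consists of a subset
$\sigma\subseteq\{1,\dots,n+m\}$ and a vector $u\in\NN^\sigma$. Its
\emph{lattice graph} is
\[
G(\sigma,u)=\{v\in\ZZ^m\mid u+\hB_\sigma v\ge0\}.
\]
Let $C(\sigma,u)$ be the connected component that contains $0$. The group
$\Lambda_\sigma$ acts on $G(\sigma,u)$ by translations, and the stabilizer of
this component is
\[
\Lambda(\sigma,u)=\Lambda_\sigma\cap C(\sigma,u).
\]
The \emph{defect} of the pair is
\[
\delta(\sigma,u)=\rank\big(\Lambda_\sigma/\Lambda(\sigma,u)\big).
\]
The pair is \emph{bounded} if $\hB_\sigma$ takes finitely many values on
$C(\sigma,u)$. It is \emph{active} at $\kappa$ if $L_\sigma(s)=u$ for some
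$s\in\CC^m$. The parameters at which it is active form an affine subspace
$Z(\sigma,u)\subseteq\CC^n$.
\end{definition}

\begin{remark}
\label{rem:columns}
Call a vector \emph{mixed} if it has both a positive and a negative entry. If
the $k$th column of $\hB_\sigma$ is zero, then $e_k\in\Lambda(\sigma,u)$. If it
is nonzero and not mixed, then one of the rays $\pm\NN e_k$ lies in
$C(\sigma,u)$. So for a bounded pair, every column of $\hB_\sigma$ is zero or
mixed.
\end{remark}

\begin{example}
\label{ex:strip}
Let $m=2$, let $a,a'$ be nonzero coprime integers, and suppose that
$\Lambda_\sigma=\ZZ(a',-a)$. Then $G(\sigma,u)$ consists of those $v$ for which
$av_1+a'v_2$ lies in some interval $X\subseteq\ZZ$. We claim that the defect is
$1$ if $|X|<|a|+|a'|$, and $0$ otherwise. This is the familiar condition for a
digital line to be connected \cite{reveilles}.

We may assume $a,a'>0$. The graph $G(\sigma,u)$ is a covering, with group
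$\Lambda_\sigma$, of the graph on $X$ with edges $\{x,x+a\}$ and $\{x,x+a'\}$.
On any $a+a'$ consecutive integers these edges form a single cycle, given by
adding $a$ modulo $a+a'$. The cycle lifts to a path with displacement $(a',-a)$.
On a shorter interval the edges form a forest, so the covering is trivial. This
proves the claim.
\end{example}

\begin{example}
\label{ex:main}
Consider the two nonconfluent matrices of rank $4$
\[
B_{\pm}=\left[\begin{array}{rrrr}
1&1&1&\pm1\\
-1&-1&-1&\mp1\\
-1&-1&-2&0\\
1&0&0&0\\
0&1&0&0\\
0&0&2&0
\end{array}\right].
\]
Their Horn systems agree on the torus after the substitution
$z_4\mapsto z_4^{-1}$. For $B_+$, take $\sigma=\{1,3,10\}$. The rows of
$\hB_\sigma$ are $(1,1,1,1)$, $(-1,-1,-2,0)$ and $(0,0,0,-1)$. Every column is
mixed, so $C(\sigma,0)=\{0\}$. As $\Lambda_\sigma=\ZZ(1,-1,0,0)$, the defect of
$(\sigma,0)$ is $1$. The three rows are independent, so this pair is active at
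every $\kappa$.
\end{example}

The next two lemmas let us discard inequalities that play no role.

\begin{lemma}
\label{lemma:bounded}
For every pair $(\sigma,u)$ there is a bounded pair $(\sigma',u')$ with
\[
\sigma'\subseteq\sigma,\qquad Z(\sigma,u)\subseteq Z(\sigma',u'),\qquad
\delta(\sigma',u')\ge\delta(\sigma,u).
\]
\end{lemma}

\begin{proof}
Suppose that $(\sigma,u)$ is not bounded, and let $C=C(\sigma,u)$. By Dickson's
lemma there are $v,v'\in C$ such that $r=v'-v$ satisfies $\hB_\sigma r\ge0$ and
$\hB_\sigma r\ne0$. Translation by $r$ maps $G(\sigma,u)$ into itself and takes
$v$ to $v'$. Hence $C+r\subseteq C$, and $Nr\in C$ for all $N\in\NN$.

Let $\sigma'=\{j\in\sigma\mid (\hB r)_j=0\}$, and let $u'$ be the restriction of
$u$ to $\sigma'$. Clearly $Z(\sigma,u)\subseteq Z(\sigma',u')$. Suppose that
$\lambda\in\Lambda_\sigma$ is joined to $0$ by a path in $G(\sigma',u')$. For
large $N$, the translate of this path by $Nr$ lies in $G(\sigma,u)$. Thus
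$Nr+\lambda$ lies in both $C$ and $C+\lambda$, and so
$\lambda\in\Lambda(\sigma,u)$. This shows that
$\Lambda_\sigma/\Lambda(\sigma,u)$ embeds in
$\Lambda_{\sigma'}/\Lambda(\sigma',u')$. Since $\sigma'\ne\sigma$, we finish by
induction on $|\sigma|$.
\end{proof}

\begin{lemma}
\label{lemma:infinite}
If $\delta(\sigma,u)>0$, then $G(\sigma,u)$ has infinitely many components.
Conversely, if $G(\sigma,u)$ has infinitely many components, then there is a
pair $(\sigma',u')$ of positive defect with
$Z(\sigma,u)\subseteq Z(\sigma',u')$.
\end{lemma}

\begin{proof}
The first claim holds because $C(\sigma,u)$ has infinitely many translates. For
the converse, choose points $v_1,v_2,\dots$ in distinct components. After
passing to a subsequence, each coordinate of $u+\hB_\sigma v_t$ is constant or
tends to infinity. Let $\sigma'$ index the constant coordinates, and let $u'$ be
the vector of their values. If $L_\sigma(s)=u$, then $L_{\sigma'}(s+v_1)=u'$, so
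$Z(\sigma,u)\subseteq Z(\sigma',u')$.

The differences $v_t-v_{t'}$ lie in $\Lambda_{\sigma'}$. Suppose that
$\delta(\sigma',u')=0$. After passing to a further subsequence, they lie in
$\Lambda=\Lambda(\sigma',u')$. Fix a basis of $\Lambda$, and for each basis
vector fix a path to it from $0$ in $G(\sigma',u')$. By concatenating translates
of these paths and their reverses, we can join $0$ to any $\lambda\in\Lambda$
inside $G(\sigma',u')$ while staying within a fixed distance of the segment
$[0,\lambda]$.

So $v_t$ is joined to $v_{t'}$ by a path that satisfies the inequalities indexed
by $\sigma'$ and stays within a fixed distance of $[v_t,v_{t'}]$. For large $t$
and $t'$, this path satisfies the other inequalities of $G(\sigma,u)$ as well.
This contradicts the choice of the $v_t$.
\end{proof}

We now connect lattice graphs with the module $M$. The first step cuts $M$ into
pieces indexed by pairs.

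\begin{proposition}
\label{prop:filtration}
There are pairs $(\sigma_1,u_1),\dots,(\sigma_r,u_r)$, depending only on $B$,
with the following property. For every $\kappa$, the module $M$ has a finite
filtration with successive quotients $M_1,\dots,M_r$ such that:
\begin{enumerate}
\item $M_t$ is a quotient of
$D/H_{\kappa'}(\qq_{\sigma_t,\Lambda(\sigma_t,u_t)})$ for some $\kappa'$, so that
$\dim M_t\le m+\delta(\sigma_t,u_t)$;
\item $M_t=0$ unless $(\sigma_t,u_t)$ is active at $\kappa$;
\item $M_t$ is supported on $\{z_k=0\}$ if $n+k\in\sigma_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build a chain of homogeneous ideals
$\bb=\aa_0\subsetneq\aa_1\subsetneq\cdots$. Given $\aa_{t-1}\ne R$, choose a
monomial $w^c\notin\aa_{t-1}$ for which $\qq=(\aa_{t-1}:w^c)$ is maximal among
the ideals so obtained. Set $\aa_t=\aa_{t-1}+\langle w^c\rangle$. As $R$ is
Noetherian, $\aa_r=R$ for some $r$.

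Fix $t$. Let $\sigma=\{j\mid w_j\in\qq\}$, let $u$ be the restriction of $c$ to
$\sigma$, and put $(\sigma_t,u_t)=(\sigma,u)$. By maximality, $(\qq:w_j)=\qq$
for all $j\notin\sigma$. We claim that
\begin{equation}
\label{eqn:contain}
\qq_{\sigma,\Lambda(\sigma,u)}\subseteq\qq .
\end{equation}
Let $\lambda\in\Lambda(\sigma,u)$, and choose a path from $0$ to $\lambda$ in
$G(\sigma,u)$. Choose $c'\in\NN^{n+m}$, zero on $\sigma$, so large that
$c'\ge(\hB\lambda)^-$ and $c+c'+\hB v\ge0$ for each vertex $v$ of the path. By
\eqref{eqn:move},
\[
w^c\,w^{c'-(\hB\lambda)^-}f_\lambda=w^{c+c'+\hB\lambda}-w^{c+c'}\in\bb .
\]
The monomial $w^{c'-(\hB\lambda)^-}$ involves no variable indexed by $\sigma$,
so $f_\lambda\in\qq$. This proves \eqref{eqn:contain}.

The left ideals $H_\kappa(\aa_t)$ increase from $\Horn(B,\kappa)$ to $D$. Let
$M_t=H_\kappa(\aa_t)/H_\kappa(\aa_{t-1})$, write $c=(a,v)$, and let
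$\gamma=a+Bv$. By Lemma~\ref{lemma:product}, $M_t$ is generated by the class $g$
of $\psi_\kappa(w^c)$, and $g$ is annihilated by $H_{\kappa-\gamma}(\qq)$. Now
(1) follows from \eqref{eqn:contain} and Proposition~\ref{prop:cell}.

If $n+k\in\sigma$, then $z_kg=0$. This gives (3), and also
$(\eta_k+1)g=\del_{z_k}z_kg=0$. If $i\in\sigma$ and $i\le n$, then
$(L_i(\eta)-\gamma_i)g=0$. When $g\ne0$, these polynomials of degree at most one
in $\eta$ must have a common zero $s'\in\CC^m$. For $s=s'-v$ and
$i,\,n+k\in\sigma$, we get
\[
L_i(s)=\gamma_i-B_iv=a_i,\qquad L_{n+k}(s)=v_k .
\]
Thus $L_\sigma(s)=u$, which proves (2).
\end{proof}

The second step shows that an active pair produces a family of solutions, with
as many parameters as its defect.

\begin{proposition}
\label{prop:solutions}
Let $(\sigma,u)$ be a bounded pair of defect $\delta$ that is active at
$\kappa$. There are linear forms $\ell_1,\dots,\ell_\delta$ on $\CC^m$ and a
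nonzero polynomial $h$, all of whose roots are integers, such that
\[
D\Big/\Big(\Horn(B,\kappa)+\sum_{i=1}^{\delta}
D\,h\big(\ell_i(\eta)-\alpha_i\big)\Big)\ne0
\qquad\text{for all }\alpha\in\CC^\delta .
\]
If $\sigma\subseteq\{1,\dots,n\}$, these modules remain nonzero on the torus
$(\CC^*)^m$.
\end{proposition}

\begin{proof}
Let $C=C(\sigma,u)$. Two points of $C$ with the same image under $\hB_\sigma$
differ by an element of $\Lambda(\sigma,u)$. So $C$ is a finite union of cosets
of $\Lambda(\sigma,u)$. Choose integer linear forms $\ell_1,\dots,\ell_\delta$
that vanish on $\Lambda(\sigma,u)$ and are linearly independent on
$\Lambda_\sigma$. They take finitely many values on $C$. Let $h$ be a polynomial
whose roots are these values.

Fix $\alpha$. Since the pair is active, and the $\ell_i$ are independent on the
kernel of $\hB_\sigma$, there is $s\in\CC^m$ with $L_\sigma(s)=u$ and
$\ell_i(s)=\alpha_i$ for all $i$. Let $K=\{k\mid n+k\in\sigma\}$. For $k\in K$
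the coordinate $s_k$ is an integer, and we put
\[
\Omega=\{v\in\ZZ^m\mid s_k+v_k\le-1\text{ for all }k\in K\}
\ \supseteq\ G(\sigma,u).
\]
The formal series $\sum_{v\in\ZZ^m}\phi(v)z^{s+v}$, with arbitrary coefficients,
form a $D$-module. Those with $\phi|_\Omega=0$ form a submodule, because
$\del_{z_k}z_k^0=0$. Let $F$ be the quotient. A series gives an element of $F$
annihilated by $\Horn(B,\kappa)$ exactly when
\begin{equation}
\label{eqn:solve}
q_k(s+v+e_k)\,\phi(v+e_k)=p_k(s+v)\,\phi(v)
\qquad\text{whenever }v+e_k\in\Omega .
\end{equation}
Note that $v+e_k\in\Omega$ implies $v\in\Omega$.

Let $\kappa^\epsilon$ be obtained from $\kappa$ by adding $\epsilon$ to each
$\kappa_i$ with $i\notin\sigma$. Set
\[
g_\epsilon(v)=\prod_{i=1}^n\Gamma\big(B_i(s+v)+\kappa^\epsilon_i+1\big)^{-1},
\qquad
\phi_\epsilon(v)=\begin{cases} g_\epsilon(v)&\text{if }v\in C,\\
0&\text{otherwise.}\end{cases}
\]
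By \eqref{eqn:recurrence}, $g_\epsilon$ satisfies \eqref{eqn:solve} for the
parameter $\kappa^\epsilon$. It vanishes on $\Omega\smallsetminus G(\sigma,u)$,
where one of the Gamma functions indexed by $\sigma$ has a pole.

We claim that $\phi_\epsilon$ satisfies the same equations. If neither $v$ nor
$v+e_k$ lies in $C$, both sides are zero. If one of them lies in $C$, then the
other lies in $C$ or in $\Omega\smallsetminus G(\sigma,u)$, so $\phi_\epsilon$
and $g_\epsilon$ agree at both points. This proves the claim.

For $v\in C$, the function $\epsilon\mapsto\phi_\epsilon(v)$ is entire and not
identically zero. Let $\nu$ be the least order of vanishing of these functions
at $\epsilon=0$, and put
$\phi(v)=\lim_{\epsilon\to0}\epsilon^{-\nu}\phi_\epsilon(v)$. Then $\phi$ is
nonzero, is supported on $C$, and satisfies \eqref{eqn:solve} for $\kappa$.

The operator $\ell_i(\eta)-\alpha_i$ multiplies $z^{s+v}$ by $\ell_i(v)$. Hence
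the nonzero element of $F$ given by $\phi$ is also annihilated by each
$h(\ell_i(\eta)-\alpha_i)$. If $K$ is empty, then all the $z_k$ act invertibly on
$F$, which gives the last claim.
\end{proof}

\begin{lemma}
\label{lemma:crt}
Let $H\subseteq D$ be a left ideal, $\ell$ a linear form, and $h$ a nonzero
polynomial whose roots are integers. If $c_1,\dots,c_N\in\CC$ are distinct
modulo $\ZZ$, then the natural map
\[
D/H\longrightarrow\bigoplus_{j=1}^N D\big/\big(H+D\,h(\ell(\eta)-c_j)\big)
\]
is surjective.
\end{lemma}

\begin{proof}
The polynomials $h(t-c_j)$ are pairwise coprime. By the Chinese remainder
theorem, for each $j$ there is a polynomial in $\ell(\eta)$ that maps to $1$ in
the $j$th summand and to $0$ in the others.
\end{proof}

These results combine to give our criterion.

\begin{theorem}
\label{thm:main}
For every integer matrix $B$ and every $\kappa\in\CC^n$, the following are
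equivalent.
\begin{enumerate}
\item The system $\Horn(B,\kappa)$ is holonomic.
\item The module $D/\Horn(B,\kappa)$ has finite length.
\item Every pair that is active at $\kappa$ has defect zero.
\item For all $s_0\in\CC^m$ and $\sigma\subseteq\{1,\dots,n+m\}$, the graph
\[
\{s\in s_0+\ZZ^m\mid L_j(s)\in\NN\text{ for all }j\in\sigma\}
\]
has finitely many connected components.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is standard, and (3)$\Rightarrow$(1) follows
from Proposition~\ref{prop:filtration}.

Suppose that (3) fails. By Lemma~\ref{lemma:bounded}, some bounded pair of
positive defect is active. By Proposition~\ref{prop:solutions}, the module
$D/(\Horn(B,\kappa)+D\,h(\ell_1(\eta)-c))$ is nonzero for every $c\in\CC$.
Lemma~\ref{lemma:crt} then shows that $M$ maps onto direct sums of arbitrarily
many nonzero modules. So (2) fails.

Finally, the nonempty graphs in (4) are exactly the translates $s+G(\sigma,u)$
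with $L_\sigma(s)=u\in\NN^\sigma$. Hence (3) and (4) are equivalent by
Lemma~\ref{lemma:infinite}.
\end{proof}

\begin{remark}
\label{rem:torus}
The restriction of $M$ to $(\CC^*)^m$ is holonomic if and only if every active
pair with $\sigma\subseteq\{1,\dots,n\}$ has defect zero. The proof is the same,
using Proposition~\ref{prop:filtration}(3) and the last claim of
Proposition~\ref{prop:solutions}. This is the case that is treated in
\cite{DMM,BMW} by primary decomposition. The last $m$ rows of $\hB$ account for
the difference between the torus and $\CC^m$.
\end{remark}

\begin{example}[Example~\ref{ex:strip}, continued]
\label{ex:bivariate}
Let $m=2$. By Remark~\ref{rem:columns}, a pair can have positive defect only if
$\Lambda_\sigma=\ZZ(a',-a)$ with $a,a'$ nonzero and coprime. The two ends of the
interval $X$ then come from two rows of $B$, and the other rows may be dropped.
Therefore $\Horn(B,\kappa)$ fails to be holonomic exactly when $B$ has rows
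\[
B_i=g\,(a,a'),\qquad B_j=-g'(a,a'),
\]
with such $a,a'$ and with $g,g'>0$, for which some $u,u'\in\NN$ satisfy
\[
\frac{\kappa_i}{g}+\frac{\kappa_j}{g'}=\frac{u}{g}+\frac{u'}{g'}
\qquad\text{and}\qquad
\Big\lfloor\frac ug\Big\rfloor+\Big\lfloor\frac{u'}{g'}\Big\rfloor
\le|a|+|a'|-2 .
\]
\end{example}

\begin{example}[Example~\ref{ex:main}, continued]
\label{ex:main2}
By Theorem~\ref{thm:main}, $\Horn(B_+,\kappa)$ is not holonomic for any $\kappa$.

Now consider $B_-$, and assume that $\kappa_1+\kappa_2\notin\NN$. Let
$(\sigma,u)$ be active and bounded. Since $L_1+L_2=\kappa_1+\kappa_2$, the set
$\sigma$ does not contain both $1$ and $2$. Remark~\ref{rem:columns}, applied to
the fourth column, gives $1\notin\sigma$. If column $k\le3$ of $\hB_\sigma$ is
nonzero, then it is mixed, so $3+k\in\sigma$. If the fourth column is nonzero,
then $10\in\sigma$. In both cases the corresponding coordinate vanishes on
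$\Lambda_\sigma$. Hence $\Lambda_\sigma$ is spanned by the $e_k$ of the zero
columns, and the defect is zero. By Lemma~\ref{lemma:bounded} and
Theorem~\ref{thm:main}, $\Horn(B_-,\kappa)$ is holonomic.

In particular, for generic $\kappa$ the system $\Horn(B_+,\kappa)$ is holonomic
on the torus but not on $\CC^4$.

For the matrix formed by the first three columns of $B_-$, the pair
$(\{1,3\},0)$ has defect $1$ and is always active. So the Horn system of this
submatrix is never holonomic, even on the torus. Thus a condition imposed on all
column submatrices, like the sufficient condition in \cite[Section~8]{BMW},
cannot be necessary.
\end{example}

\section{A combinatorial formula for dimension}
\label{sec:dimension}

The defects measure precisely how far a Horn system is from being holonomic. The
pair with $\sigma=\varnothing$ is always active and has defect zero, so the
maximum below is over a nonempty set.

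\begin{theorem}
\label{thm:dimension}
The characteristic variety of $D/\Horn(B,\kappa)$ has dimension
\[
m+\max\{\delta(\sigma,u)\mid(\sigma,u)\text{ is active at }\kappa\}.
\]
It suffices to take the maximum over the active pairs in the finite list of
Proposition~\ref{prop:filtration}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:filtration}, $\dim M$ is at most $m$ plus the largest
defect of an active pair in the list. By Lemma~\ref{lemma:bounded}, it remains
to show that $\dim M\ge m+\delta$ whenever a bounded pair of defect $\delta$ is
active.

Take $\ell_1,\dots,\ell_\delta$ and $h$ as in Proposition~\ref{prop:solutions}.
For $0\le j\le\delta$ and $\alpha\in\CC^j$, let
\[
M_\alpha=D\Big/\Big(\Horn(B,\kappa)+\sum_{i=1}^{j}
D\,h\big(\ell_i(\eta)-\alpha_i\big)\Big).
\]
We show that $\dim M_\alpha\ge m+\delta-j$ by descending induction on $j$. For
$j=\delta$ this holds because $M_\alpha\ne0$.

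Let $j<\delta$ and $d=m+\delta-j-1$. Each $M_{(\alpha,c)}$ with $c\in\CC$ has
dimension at least $d$. By Lemma~\ref{lemma:crt}, $M_\alpha$ maps onto a direct
sum of $N$ of these modules, for every $N$. If $M_\alpha$ had dimension $d$, its
multiplicity would be at least $N$ for every $N$. So $\dim M_\alpha\ge d+1$. The
case $j=0$ is the desired inequality.
\end{proof}

\begin{corollary}
\label{cor:arrangement}
For each $d\ge1$, the set of $\kappa$ with $\dim D/\Horn(B,\kappa)\ge m+d$ is the
finite union of the affine subspaces $Z(\sigma_t,u_t)$ with
$\delta(\sigma_t,u_t)\ge d$. In particular, the parameters for which
$\Horn(B,\kappa)$ is holonomic form a Zariski open set.
\end{corollary}

The smallest and largest values of the dimension can be found without looking at
any graphs.

\begin{notation}
\label{not:admissible}
For $I\subseteq\{1,\dots,n\}$, let $B_I$ be the submatrix of $B$ with rows
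indexed by $I$. Call $I$ \emph{admissible} if every column of $B_I$ that has a
negative entry is mixed. Let $N_I$ be the submatrix of $B_I$ formed by its mixed
columns. The empty set is admissible, with $\ker N_\varnothing=0$. Let
$\one=(1,\dots,1)^t\in\ZZ^m$.
\end{notation}

\begin{theorem}
\label{thm:generic}
For generic $\kappa$,
\[
\dim D/\Horn(B,\kappa)
=m+\max\{\dim\ker N_I\mid I\text{ admissible},\ \rank N_I=|I|\}.
\]
The largest dimension occurs at $\kappa=B\one$, and it equals
\[
m+\max\{\dim\ker N_I\mid I\text{ admissible}\}.
\]
Thus $\Horn(B,\kappa)$ is holonomic for all $\kappa$ if and only if $N_I$ has
linearly independent columns for every admissible $I$.
\end{theorem}

\begin{proof}
Let $I$ be admissible. Let $K$ index the nonzero columns of $B_I$ that are not
mixed, and let $\sigma=I\cup\{n+k\mid k\in K\}$. Every column of $\hB_\sigma$ is
zero or mixed, so $C(\sigma,0)$ is the lattice spanned by the $e_k$ of the zero
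columns. The group $\Lambda_\sigma$ is the direct sum of this lattice and the
integer kernel of $N_I$. Hence $\delta(\sigma,0)=\dim\ker N_I$.

This pair is active at $\kappa=B\one$, as we see by taking $s=-\one$. If
$\rank N_I=|I|$, then the rows of $\hB_\sigma$ are independent, and the pair is
active at every $\kappa$. By Theorem~\ref{thm:dimension}, both expressions are
lower bounds.

Conversely, let $(\sigma,u)$ be a bounded pair, and write
$\sigma=I\cup\{n+k\mid k\in K\}$ with $I\subseteq\{1,\dots,n\}$. By
Remark~\ref{rem:columns}, $I$ is admissible, and the nonzero columns of $B_I$
with indices outside $K$ form a submatrix $N'$ of $N_I$. The same remark gives
\[
\delta(\sigma,u)\le\dim\ker N'\le\dim\ker N_I .
\]
With Lemma~\ref{lemma:bounded}, this proves the second formula.

If $\rank N_I<|I|$, then $\rank N'<|I|$, and $Z(\sigma,u)$ is a proper subspace
of $\CC^n$. There are countably many pairs, so the first formula holds outside a
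countable union of proper subspaces. By Corollary~\ref{cor:arrangement}, it
holds on a dense Zariski open set.
\end{proof}

\begin{example}[Example~\ref{ex:main2}, continued]
For $B_+$, the matrix $N_I$ has four columns only if $\{1,2\}\subseteq I$, and
then its rows are dependent. A single row has no mixed columns. So the generic
dimension is at most $4+(3-2)=5$, and $I=\{1,3\}$ attains this value. The
largest dimension is $7$, and it comes from $I=\{1,2\}$.
\end{example}

\section{Regular holonomicity of Horn systems}
\label{sec:regular}

Regularity is meant in the algebraic sense of \cite[Chapter~6]{HTT}, so that it
includes regularity at infinity. Regular holonomic modules are closed under
subquotients, extensions, tensor products, and direct and inverse images. We use
two further results.

The first is due to Hotta \cite[Chapter~II]{hotta}. Let a torus act linearly on
an affine space, and let $\aa$ be a stable ideal whose zero set has finitely
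many orbits. Then the module defined by $\aa$ and by the vector fields of the
action, shifted by any constants, is regular holonomic.

The second is due to Brylinski \cite[Th\'eor\`eme~7.24]{brylinski}. The Fourier
transform along the fibers of a vector bundle preserves regular holonomicity for
modules on which the Euler field of the fibers acts locally finitely.

\begin{theorem}
\label{thm:regular}
The system $\Horn(B,\kappa)$ is regular holonomic if and only if it is
nonconfluent and satisfies the equivalent conditions of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Suppose first that the system is nonconfluent and holonomic. By
Theorem~\ref{thm:main} and Proposition~\ref{prop:filtration}, it is enough to
prove that $D/H_{\kappa'}(\qq)$ is regular for every $\kappa'$, where
$\qq=\qq_{\sigma,\Lambda}$ and $\Lambda_\sigma/\Lambda$ is finite.

By Proposition~\ref{prop:cell} and Hotta's theorem, $\cN_{\kappa'}(\qq)$ is
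regular holonomic. Since the columns of $B$ sum to zero, the sum of the
operators \eqref{eqn:euler} is $\sum_{i=1}^n w_i\del_{w_i}$ plus a constant. So
this Euler field acts locally finitely, and $\cM_{\kappa'}(\qq)$ is regular by
Brylinski's theorem. By Lemma~\ref{lemma:compare}, its restriction to
$x_1=\dots=x_n=1$ is $D/H_{\kappa'}(\qq)$, which is therefore regular.

For the converse, suppose that $M$ is regular holonomic and that some column,
say the first, has sum $\rho\ne0$. Zero rows do not affect the system, so we
delete them. Choose $c\in\CC^m$ with $L_i(c)\notin\ZZ$ for all $i\le n$. By
\eqref{eqn:recurrence}, the formal series $f=\sum_{s\in c+\ZZ^m}g(s)z^s$ is
annihilated by $\Horn(B,\kappa)$. None of its coefficients is zero.

Let $M'$ be the restriction of $M$ to $(\CC^*)^m$, and set
\[
M''=M'\Big/\sum_{k=2}^m(\eta_k-c_k)M'.
\]
This is the top cohomology of the direct image of
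$M'\otimes z_2^{-c_2}\cdots z_m^{-c_m}$ under projection to the first
coordinate. Hence $M''$ is a regular holonomic module on $\CC^*$. The class of
$1$ in $M''$ is then annihilated by a nonzero operator that satisfies Fuchs'
condition at $0$ and $\infty$. We may write this operator as
\[
P=\sum_{j=0}^e z_1^j\,r_j(\eta_1),
\qquad\text{with}\quad \deg r_0=\deg r_e=\max_j\,\deg r_j .
\]

Applying an operator to $f$ and extracting the coefficient of
$z_2^{c_2}\cdots z_m^{c_m}$ defines a homomorphism from $M''$ to formal series
in $z_1$. It sends $1$ to $\sum_{t\in c_1+\ZZ}\phi(t)z_1^t$, where
$\phi(t)=g(t,c_2,\dots,c_m)$. Since $P$ annihilates this series,
\[
\sum_{j=0}^e r_j(t-j)\,\frac{\phi(t-j)}{\phi(t)}=0
\qquad\text{for all }t\in c_1+\ZZ .
\]
The ratio $\phi(t-j)/\phi(t)$ is a rational function of $t$ of degree $j\rho$.
So exactly one term of the sum has the largest degree: the term $j=e$ if
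$\rho>0$, and the term $j=0$ if $\rho<0$. The sum is thus a nonzero rational
function with infinitely many zeros, a contradiction.
\end{proof}

\begin{example}[Example~\ref{ex:main2}, continued]
The matrix $B_-$ is nonconfluent, so $\Horn(B_-,\kappa)$ is regular holonomic
whenever $\kappa_1+\kappa_2\notin\NN$.
\end{example}

\end{document}
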